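# Finite-time blow-up at every mass in the bulk–surface model of cell polarisation by active transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anguige and Röger proved small-data global existence for a bulk–surface model of cell polarisation and left open whether solutions can blow up. We prove that in three dimensions they do, for all values of the coefficients and for every positive mass. The blow-up occurs at a single point and is faster than self-similar. Unlike the planar Keller–Segel collapse, it forms no Dirac mass. In two dimensions we prove that every solution is global.

## 1. Introduction

Let $B$ be a smooth bounded domain with boundary $\Gamma$ and outer normal $\nu$. We study
$$
\begin{aligned}
&V_t=D\Delta V-\nabla\cdot(V\nabla c),\qquad \Delta c=\alpha c &&\text{in }B,\\
&u_t=d\Delta_\Gamma u+k_1V-k_2u,\qquad \partial_\nu c=\beta u &&\text{on }\Gamma,\\
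&-\nu\cdot(D\nabla V-V\nabla c)=k_1V-k_2u &&\text{on }\Gamma,
\end{aligned}\tag{1}
$$
with arbitrary positive coefficients. Here $V$ and $u$ are the cytosolic and membrane-bound forms of a signalling protein, and $\nabla c$ describes transport along the cytoskeleton. The mass $M=\int_BV+\int_\Gamma u$ is conserved. Data $(V_0,u_0)$ are *admissible* if they are smooth, nonnegative and satisfy the last boundary condition.

**Previous results.** The model goes back to Hawkins, Bénichou, Piel and Voituriez [5].

* Anguige and Röger [1] proved local well-posedness in dimension three. They proved global existence for data small in $L^s(B)\times L^2(\Gamma)$, $1<s\le2$, and for all data when the coupling is truncated. They left blow-up for (1) open, noting that no Lyapunov functional is apparent and that moment methods seem very hard to apply.
* Calvez, Hawkins, Meunier and Voituriez [3] studied the simplified model in which $u$ is the trace of $V$. They proved blow-up above a critical mass in dimension one. In higher dimensions they proved it under monotonicity hypotheses imposed on the solution at all times. They also showed that in dimension one the exchange kinetics *prevents* blow-up.
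* Meunier and Souplet [9] found a sharp critical mass for a related model with spatially constant drift.

To my knowledge, neither blow-up nor large-data global existence was known for (1) in any dimension above one.

Suppose that $B\subset\mathbb R^3$ is invariant under the half-turn about the normal line at a point $p\in\Gamma$. Balls and ellipsoids are examples. Call a function *symmetric* if it has the same invariance.

**Theorem 1.** *For every $M>0$ there are symmetric admissible data of mass $M$ whose solution blows up at a finite time $T$, as follows.*

1. *As $t\to T$, both $(T-t)^{1/2}u(p,t)$ and $(T-t)^{3/2}\|V(t)\|_\infty$ tend to infinity. With $L=\log\log\frac1{T-t}$,*
$$\|u(t)\|_\infty\le \frac{CL\log L}{(T-t)^{1/2}},\qquad \|V(t)\|_\infty\le \frac{CL^3}{(T-t)^{3/2}}.$$
2. *The only blow-up point is $p$.*
3. *$V(t)$ and $u(t)$ converge in $L^1$ as $t\to T$.*

*These conclusions persist under small symmetric admissible perturbations in $L^\infty(B)\times C^1(\Gamma)$. For $1\le q<2$, such data are dense among the nonnegative symmetric pairs in $L^1(B)\times L^q(\Gamma)$.*

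**Theorem 2.** *If $B\subset\mathbb R^2$ is any smooth bounded domain, all admissible data give global classical solutions, and $\|u(t)\|_\infty+\|V(t)\|_\infty\le Ce^{Ct}$.*

Thus three is the first dimension in which (1) blows up, and there is no critical mass. The smallness condition of [1] cannot be relaxed to $L^1\times L^q$ with $q<2$. By contrast, blow-up in the planar parabolic–elliptic Keller–Segel system requires a minimal mass and always creates Dirac masses [10]. We use symmetry to fix the centre of the collapse, and we do not treat nonsymmetric perturbations.

**The mechanism.** In suitable units, a core of small mass $\mu$ lies in a layer of thickness $1/u$ at the membrane. It therefore feeds the membrane at the total rate $j\approx\mu u$. The resulting tangential drift confines the core to radius $1/j$. Since the membrane is two-dimensional,
$$u(p,t)\approx\frac1{4\pi d}\int^t\frac{j(s)\,ds}{t-s+j(t)^{-2}}.$$
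However small $\mu$ is, these relations are solved by $j=A/\sqrt{T-t}$ with $\log A\approx2\pi d/\mu$.

The leading terms cancel, so $j$ is needed to relative accuracy $o(\mu)$. We obtain this from a Liouville theorem for the core. The core also leaks all its mass, so the estimates must be uniform as $\mu\to0$. A similar logarithmic memory operator appears in the harmonic map flow [4]. Our final shooting argument is of the standard kind used in [8].

## 2. Preliminaries and a Liouville theorem

Replace $(t,c,u,V)$ by $(Dt,c/D,\beta u/D,\beta k_1V/D^2)$ and divide $d,k_1,k_2$ by $D$. The system becomes
$$V_t=\nabla\cdot(\nabla V-V\nabla c),\qquad \Delta c=\alpha c,$$
$$u_t=d\Delta_\Gamma u+V-k_2u,\qquad \partial_\nu c=u,\qquad \partial_\nu V-uV=-k_1(V-k_2u).$$
For smooth $\psi$,
$$\frac d{dt}\int_BV\psi=\int_BV(\psi_t+\Delta\psi+\nabla c\cdot\nabla\psi)-\int_\Gamma V\partial_\nu\psi-k_1\int_\Gamma(V-k_2u)\psi.\tag{2}$$

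By [1, §4 and Appendix A], admissible data give a unique nonnegative classical solution, for a time depending on their Hölder norms of order above two. The proof also applies in dimension two. Uniqueness preserves symmetry.

The solution continues as long as $V|_\Gamma$ is bounded. Indeed, $u$ is then bounded in the parabolic Hölder spaces of order below two. Schauder estimates for $c$, $V$ and $u$, in that order, give the required bounds.

Write $X=(x,z)\in\mathbb R^2\times[0,\infty)$ and $\langle X\rangle=(1+|X|^2)^{1/2}$. Convolutions are in $x$. Let $G_\tau$ be the planar heat kernel, and set
$$W_\tau=G_{d\tau}*\frac1{2\pi|X|},\qquad \Pi_\tau=-\partial_zW_\tau.$$
Then $\Pi_\tau$ is the Poisson extension of $G_{d\tau}$, so $0\le\Pi_\tau\le(4\pi d\tau)^{-1}$. The function $W_\tau$ decreases in $|x|$ and in $z$, and $X\cdot\nabla W_\tau<0$ for $X\ne0$. Homogeneity and smoothness away from $(X,\tau)=0$ give
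$$|\partial_\tau^i\nabla^nW_\tau|\le C(|X|+\sqrt\tau)^{-1-n-2i},\qquad |\nabla_xW_\tau|\le C|x|(|X|+\sqrt\tau)^{-3}.$$
Moreover,
$$\int_0^\infty\nabla_xW_\tau(x,0)\,d\tau=-\frac{x}{2\pi d|x|},\qquad \int_0^\infty\nabla W_\tau\frac{d\tau}{\sqrt\tau}=-\frac{\nabla\log(|X|+z)}{\sqrt{4\pi d}}.\tag{3}$$
The first identity follows from $\partial_\tau W=d\Delta_xW$. The second follows from $\int_0^\infty G_{d\tau}\tau^{-1/2}d\tau=(\sqrt{4\pi d}\,|x|)^{-1}$.

**Lemma 3.** *Let $\sigma>0$ and $\Phi[m]=-\frac\sigma{2\pi d}|\cdot|*m$.*

*(a) There is exactly one even probability density $m_\sigma$ on $\mathbb R^2$ with finite first moment satisfying $\nabla m=m\nabla\Phi[m]$. It is smooth and decays exponentially, and $m_\sigma(x)=\sigma^2m_1(\sigma x)$.*

*(b) Let $m(t)$, $t\le0$, be a weakly continuous family of even probability densities with $m\le C\langle x\rangle^{-6}$. Suppose that, in distributions,*
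$$m_t=\Delta m-\nabla\cdot(mb),\qquad b(t)=\sigma\int_0^\infty\nabla_xW_\tau(\cdot,0)*m(t-\tau)\,d\tau.\tag{4}$$
*Then $m\equiv m_\sigma$.*

*Proof.* (a) For even $m$ we have $|\cdot|*m\ge|x|$. The direct method therefore gives an even minimiser of
$$\mathcal F[m]=\int m\log m-\tfrac12\int m\,\Phi[m].$$
It satisfies $m=\mathrm{const}\cdot e^{\Phi[m]}$. Every solution has this form, so every solution is positive, smooth and exponentially decaying.

Uniqueness is McCann's displacement convexity argument [7]. Let $\mathsf T$ be the Brenier map between two solutions $m,m'$, and put
$$I=\int\nabla m\cdot(\mathsf Tx-x)+\int\nabla m'\cdot(\mathsf T^{-1}x-x).$$
Inserting the equation and symmetrising gives $I\ge0$, since $x/|x|$ is monotone. On the other hand, the distributional derivative of a Brenier map dominates its pointwise derivative. Integration by parts thus gives
$$I\le-\int m\,\operatorname{tr}\big(D\mathsf T+(D\mathsf T)^{-1}-2\,\mathrm{Id}\big)\le0.$$
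Hence $D\mathsf T=\mathrm{Id}$, with no singular part. So $\mathsf T$ is a translation, and evenness gives $m=m'$. The scaling law follows.

(b) The kernel bounds show that $b$ is bounded and that $\|\nabla^{n+1}b\|_\infty\le C\sup_t\|\nabla^nm\|_{L^1\cap L^\infty}$. By Duhamel's formula and induction, all spatial derivatives of $m$ are bounded in $L^1\cap L^\infty$.

By (3), $b=\nabla\Phi[m]+\nabla v$, where
$$\hat v(\xi,t)=\frac\sigma{|\xi|}\int_0^\infty e^{-d\tau|\xi|^2}\big(\hat m(t-\tau)-\hat m(t)\big)\,d\tau.$$
Evenness gives $\hat m=1+O(|\xi|^2)$, so $|\hat v|\le C_n|\xi|^{-1}\langle\xi\rangle^{-n}$ for all $n$. Also
$$\hat v_t=-d|\xi|^2\hat v-\frac{\sigma}{d|\xi|^3}\hat m_t.$$
Hence $\mathcal E=\mathcal F[m]+\frac d{2\sigma}\|v\|_{\dot H^{3/2}}^2$ is bounded, and
$$\mathcal E'=\int(\log m-\Phi[m]-v)m_t-\frac{d^2}\sigma\|v\|_{\dot H^{5/2}}^2=-\int m|\nabla\log m-b|^2-\frac{d^2}\sigma\|v\|_{\dot H^{5/2}}^2.$$

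Choose $t_i\to-\infty$ with $\mathcal E'(t_i)\to0$. The bound on $\hat v$ gives $\|v(t_i)\|_{\dot H^{3/2}}+\|\nabla v(t_i)\|_\infty\to0$. By compactness and (a), $m(t_i)\to m_\sigma$, so $\mathcal E(t_i)\to\min\mathcal F$. Thus $\mathcal F[m(t)]\le\mathcal E(t)\le\min\mathcal F$ for all $t$, and $m\equiv m_\sigma$. ∎

By scaling, there is a constant $\gamma=\gamma(d)$ such that
$$\int_0^\infty\Big(\int m_\sigma\,(G_{d\tau}*m_\sigma)\,dx-\frac1{4\pi d(1+\tau)}\Big)d\tau=\frac{\gamma+\log\sigma}{2\pi d}.\tag{5}$$

## 3. The data and the bootstrap

Near $p$ use coordinates $X=(x,z)$, where $x$ are geodesic normal coordinates on $\Gamma$ and $z$ is the distance to $\Gamma$. The symmetry is $x\mapsto-x$. The metric is $dz^2+(\delta_{ij}+O(|X|))dx^idx^j$, and on $\Gamma$ the error is $O(|x|^2)$.

Extend $\rho=|X|$ to a smooth positive function on $\overline B\setminus\{p\}$. Extend $z$ smoothly to $\overline B$, positive in $B$ and equal to the distance near $\Gamma$. Fix a smooth nonincreasing $\chi_1$ that equals $1$ on $[0,1]$ and $0$ on $[5/4,\infty)$.

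**Parameters.** They are chosen in this order:

1. $K$ large;
2. $R$ large and $\delta$ small;
3. $\mu_0$ small;
4. any small $r_0$ and any $N>0$;
5. $T_0$ small.

Constants $C_0$ are independent of all of these. Constants $C,\kappa>0$ may depend on $K$, and from §6 onwards on $R$. We write $o(1)$ for a quantity that can be made uniformly as small as we wish by the choice of $\mu_0$ and then $T_0$.

**Data.** Put $\chi_0=\chi_1(\rho/r_0)$ and $A_0=\frac12e^{2\pi d/\mu_0-\gamma}$. Define an artificial past flux by
$$\lambda_0(t)=\frac{A_0}{\sqrt{T_0-t}},\qquad f(x,t)=\lambda_0^3\,m_1(\lambda_0x)\quad(t<0).$$
With $\lambda_0$ evaluated at $t=0$, set
$$V_*=\lambda_0^3\,m_1(\lambda_0x)\,e^{-\lambda_0z/\mu_0}\chi_1(\rho/\sqrt{T_0}),\qquad u_*=\chi_0\int_0^\infty G_{d\tau}*f(-\tau)\,d\tau.$$
We prove conclusions 1–3 for **all** symmetric admissible data with
$$\|V_0-V_*\|_\infty+\|u_0-u_*\|_{C^1}<N.\tag{6}$$
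Fix such data. For $t\ge0$ put $f=\chi_0V|_\Gamma$.

**Scales.** For a trial blow-up time $T\in[(1-\delta)T_0,(1+\delta)T_0]$, define
$$\ell=\sqrt{T-t},\quad \chi=\chi_1\Big(\frac\rho{4R\ell}\Big),\quad \mu=\int_BV\chi,\quad A=\tfrac12e^{2\pi d/\mu-\gamma},\quad \lambda=\frac A\ell,$$
with $\mu(t)=\mu(0)$ for $t<0$. Define also
$$j=\int_{|x|\le\ell}f\,dx,\qquad w(t)=\frac1{4\pi d}\int_0^\infty\frac{j(t-\tau)\,d\tau}{\tau+\lambda(t)^{-2}},$$
$$\sigma=\frac{\mu w}\lambda,\qquad g=\sigma+\frac{\mu\sigma}{2\pi d}(\gamma+\log\sigma).$$

**Bootstrap hypotheses.** In §§4–7 we assume, on an interval $[0,t_1]$ with $t_1<T$:

* **(H1)** $V\le K\lambda^3\langle\lambda\rho\rangle^{-6}\langle\rho/\ell\rangle^4$ on $\Gamma$.
* **(H2)** $\big|\lambda(t)\int_{t-\lambda(t)^{-2}}^tj\,ds-1\big|\le2\delta$.
* **(H3)** $\mu\le2\mu_0$ and $\ell^2|(A^2)'|\le1$.
* **(H4)** $|g-1|\le\delta$.

We first check them for $t\le0$. We have $\mu(0)=\mu_0+O(e^{-\kappa A_0})$, so
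$$\sigma_0:=\lambda_0/\lambda=(1+o(1))\sqrt{(T-t)/(T_0-t)}.$$
For $t<0$ we have $j=\lambda_0(1+O(e^{-\kappa A}))$. The elementary formula
$$\int_1^\infty\frac{ds}{\sqrt s\,(s-1+\varepsilon)}=\log\frac4\varepsilon+O\big(\varepsilon\log\tfrac1\varepsilon\big)\tag{7}$$
gives $4\pi d\,w=\lambda_0(4\pi d/\mu-2\gamma-2\log\sigma_0+o(1))$. Therefore
$$g=\sigma_0+o(\mu)\quad(t\le0),\qquad j=\lambda(g+o(\mu))\quad(t<0).\tag{8}$$
For $K>C_0$ the hypotheses thus hold strictly for $t\le0$, with $f$ in place of $V$ when $t<0$. The one exception is the bound on the right derivative $A'(0)$. It follows from (15) below, whose proof for $t_1=0$ does not use it.

**First consequences.** By (H4), $\sigma=g+O(\mu)$. By (H3), for $s\le t$,
$$|A(s)^2-A(t)^2|\le\log\frac{\ell(s)^2}{\ell(t)^2},\qquad \frac{\lambda'}\lambda=\frac{1+O(A^{-2})}{2\ell^2}.\tag{9}$$
In particular $A(s)/A(t)$ and its inverse are at most $(\ell(s)/\ell(t))^{o(1)}$. For $t\ge0$, the quantity $e^A$ and every constant depending on $\mu_0,r_0,N$ are at most $\ell^{-o(1)}$. So any positive power of $\ell$ is smaller than $e^{-CA}$. This is why curvature and the terms containing $\alpha,k_1,k_2$ will be negligible.

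Working backwards from $t$, we partition $(-\infty,t]$ into *cells* $[s-\lambda(s)^{-2},s]$. On each cell $\lambda$ and $\mu$ are constant up to a factor $1+o(1)$. A cell at time lag $\tau$ has length at most $\lambda(t)^{-2}+o(1)\tau$.

## 4. The drift

On the flat half-space define harmonic potentials $\tilde c$ and $c^0$ by
$$\nabla\tilde c=\int_0^\infty\nabla W_\tau*f(t-\tau)\,d\tau,\quad \tilde c(0,t)=0,\qquad \nabla c^0=\int_0^\infty j(t-\tau)\nabla W_\tau\,d\tau.$$
Put $P=-\partial_z\tilde c\ge0$, $P^0=-\partial_zc^0$ and $a=A/\sqrt{4\pi d}$.

**Lemma 4.** *For $0\le t\le t_1$ the following hold.*

*(a) $\|\nabla(c-\chi_0\tilde c)\|_\infty\le\ell^{-1/3}$.*

*(b) $|\nabla(\tilde c-c^0)|\le C/(\lambda\rho^2)+C/(A\ell)$.*

*(c) We have*
$$|\nabla^2\tilde c|\le C\lambda^2,\quad |\nabla_x\tilde c|\le C\lambda,\quad -C\lambda\langle\lambda\rho\rangle\le P-w\le C\lambda,\quad |\nabla c|\le2\lambda/\mu.$$
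*For $\rho\le5R\ell$, also $X\cdot\nabla\tilde c\le C_R-\kappa_R\lambda\rho$.*

*(d) Let $\epsilon=C(\delta+1/R)$. For $R\ell\le\rho\le2A^5\ell$ and $n=1,2,3$,*
$$|\nabla^n(c^0+a\log(\rho+z))|\le\epsilon a\rho^{-n},\qquad |\partial_tP^0|\le Ca\rho^{-3}(1+z/\ell).$$
*For $\rho\ge A^5\ell$, $|\nabla c|\le C/(A\ell)$.*

*Proof.* (a) Write $\ell_\tau=\ell(t-\tau)\ge\sqrt\tau$ and $E=\ell_\tau+\rho$. If $|F(y)|\le(\ell_\tau+|y|)^{-2}$, splitting the convolution at $|X-y|=E/2$ gives
$$|\nabla W_\tau*F|\le CE^{-2}\log(2+E/\sqrt\tau),\qquad |\nabla^2W_\tau*F|\le CE^{-2}\tau^{-1/2}.\tag{10}$$
By (H1), $f\le CA^3\ell^{-1}(\ell+|x|)^{-2}$. Integrating (10) in $\tau$ yields
$$|\nabla^n\tilde c|\le\ell^{-o(1)}(\ell+\rho)^{-n},\qquad n=0,1,2.$$

The trace $\tilde u=P|_{z=0}$ solves $\tilde u_t=d\Delta\tilde u+f$. Hence $u_1=u-\chi_0\tilde u$ satisfies $\|u_1(0)\|_{C^1}<N$ and
$$(\partial_t-d\Delta_\Gamma+k_2)u_1=(1-\chi_0^2)V+\operatorname{div}_\Gamma F_1+F_0.$$
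Up to constants depending on $r_0$, we have $|F_1|\lesssim|x|^2(|\nabla\tilde u|+\tilde u)$ and $|F_0|\lesssim|x||\nabla\tilde u|+\tilde u$. So
$$\|F_1\|_\infty+\|F_0\|_2\le\ell^{-o(1)},\qquad (1-\chi_0^2)V\le\ell^{-1-o(1)}.$$
The heat semigroup maps these three terms into $C^{1/2}(\Gamma)$ with factors $\tau^{-3/4}$, $\tau^{-3/4}$ and $\tau^{-1/4}$ respectively. Thus $\|u_1\|_{C^{1/2}}\le\ell^{-o(1)}$.

The function $c-\chi_0\tilde c$ has Neumann data $u_1$. Its image under $\Delta-\alpha$ is bounded by $\ell^{-o(1)}(\ell+\rho)^{-1}$, which has $L^4(B)$ norm at most $\ell^{-1/4-o(1)}$. The elliptic $C^1$ estimate gives (a).

(b) On $|x|>\ell$ we have $f\le CA^{-3}\ell^{-1}(\ell+|x|)^{-2}$. By (9) and (10), this part of $f$ contributes $O(A^{-3}\ell^{-n})$ to $\nabla^n\tilde c$ for $n=1,2$.

The remaining part $f^{\rm in}$ is even, has mass $j$, and is at most $C\lambda^3\langle\lambda x\rangle^{-6}$. Expand the kernel to second order on $|y|\le(\rho+\sqrt\tau)/2$, and use $f^{\rm in}\le C\lambda^{-1}|y|^{-4}$ elsewhere. At time $t-\tau$ this gives
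$$|\nabla W_\tau*f^{\rm in}-j\nabla W_\tau|\le\frac{C\log(2+\rho/\sqrt\tau)}{\lambda(t-\tau)(\rho+\sqrt\tau)^4}.$$
Since $\lambda(t)/\lambda(t-\tau)\le(1+\sqrt\tau/\ell)^{3/2}$, integration proves (b).

(c) The Hessian bound follows from $|\nabla^2W_\tau*f^{\rm in}|\le C\min(\lambda^3\tau^{-1/2},\lambda\tau^{-3/2})$. Since $\nabla_x\tilde c(0)=0$, it bounds $\nabla_x\tilde c$ for $\lambda\rho\le1$. For $\lambda\rho\ge1$, use (b) and $|\nabla_xc^0|\le C\lambda$.

For $\tau\ge\lambda^{-2}$, expand at $X=0$ and use $\int|y|f^{\rm in}\le C$. With $f^{\rm in}$ and $j$ evaluated at $t-\tau$, this gives
$$|\nabla_xW_\tau*f^{\rm in}|+\Big|\Pi_\tau*f^{\rm in}-\frac{j}{4\pi d(\tau+\lambda^{-2})}\Big|\le C\langle\lambda\rho\rangle\tau^{-3/2}.\tag{11}$$
For smaller $\tau$ we have $\Pi_\tau*f^{\rm in}\le C\lambda^3$. Hence $|P-w|\le C\lambda\langle\lambda\rho\rangle$. The bound $\Pi_\tau\le(4\pi d\tau)^{-1}$ gives $P\le w+C\lambda$. Together with (a) and $w=\sigma\lambda/\mu$, this bounds $\nabla c$.

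Finally, $X\cdot\nabla W_\tau\le-\kappa/\rho$ for $\rho^2\le\tau\le9\rho^2$, and it is nonpositive for all $\tau$. By (H2), $X\cdot\nabla c^0\le-\kappa_R\lambda\rho$ for $1/\lambda\le\rho\le5R\ell$. Now apply (b). For $\lambda\rho\le1$, use $P\ge0$ and $|\nabla_x\tilde c|\le C\lambda$.

(d) Over a cell, $\nabla^nW_\tau(X)$ varies by $o(1)(\rho+\sqrt\tau)^{-1-n}$. By (H2), replacing $j(t-\tau)$ by $\lambda(t-\tau)$ in $\nabla^nc^0$ therefore costs $C\delta a\rho^{-n}$. By (9), replacing $A(t-\tau)$ by $A(t)$ costs $o(1)a\rho^{-n}$. Replacing $(\ell^2+\tau)^{-1/2}$ by $\tau^{-1/2}$ costs $Ca\ell\rho^{-1-n}$. The first bound now follows from (3).

The second bound follows from
$$\partial_tP^0=\frac{j(t)z}{2\pi\rho^3}+\int_0^\infty j(t-\tau)\,\partial_\tau\Pi_\tau\,d\tau.$$
For the last bound, $j(t-\tau)\le C\lambda(\ell/\sqrt\tau)^{1/2}$ gives $|\nabla c^0|\le C\lambda(\ell/\rho)^{1/2}$. Combine this with (a) and (b). ∎

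After rescaling by $h=\mu(t)/\lambda(t)$, the drift is at most $3$ and the inflow through $\Gamma$ is at most $C$. The local maximum estimate for divergence-form equations with conormal boundary conditions [6, Ch. VI] then gives
$$V(X,t)\le\frac{C_0}{h^3}\sup_{(t-h^2)_+\le s\le t}\int_{B\cap B_h(X)}V(s)+C+C_0\mathbf 1_{\{t\le h^2\}}\sup_{B\cap B_h(X)}V_0.\tag{12}$$
In particular $V\le A^4\ell^{-3}$ on $\rho=R\ell$.

## 5. The outer region

**Lemma 5.** *There is $\kappa_1=\kappa_1(d)>0$ such that*
$$V\le e^{-\kappa_1A}\ell^{-1}\rho^{-2}\qquad\text{for }\rho\ge4R\ell,\ 0\le t\le t_1.$$

*Proof.* Let $\mathcal L=\partial_t-\Delta+\nabla c\cdot\nabla$. Then $\mathcal LV=-\alpha cV\le0$ and $\partial_\nu V-uV\le k_1k_2u$. Put
$$r=\rho/\ell,\qquad\zeta=z/\rho,\qquad Q=a/4,\qquad\omega=\ell^{-2}+a\rho^{-2},$$
$$\phi_q=2^{-Q}\ell^{-3}\big(r^{-q}+(3R/r)^Q\big),\qquad\Theta=\frac{z\rho}{z+\rho}P^0.$$
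On $r\ge R$ we use the barrier
$$\overline V=(1+A^{-3/4}e^{-z/\ell})\,v,\qquad v=v_1+v_2,$$
$$v_1=\phi_{5/2}\,e^{-\Theta}\chi_1(r/A^5),\qquad v_2=A^{-2}\phi_2.$$

*The flat operator.* Let $\mathcal L^0=\partial_t-\Delta+\nabla c^0\cdot\nabla$ in the flat metric. We claim that
$$\mathcal L^0v\ge\omega v/10\qquad\text{for }R\le r\le2A^5.\tag{13}$$
Let $F\propto\rho^{-q}$, with $q\in\{2,5/2,Q\}$, be a summand of $\phi_{5/2}$ or of $v_2$. By Lemma 4(d),
$$\mathcal L^0F/F=\partial_t\log F+\big((1+O(\epsilon))qa-q(q-1)\big)\rho^{-2}.\tag{14}$$
Replacing $F$ by $Fe^{-\Theta}$ adds to this ratio the four terms
$$2\nabla\log F\cdot\nabla\Theta,\qquad\Delta\Theta,\qquad-\nabla\Theta\cdot\nabla(c^0+\Theta),\qquad-\Theta_t.$$

Up to the errors in Lemma 4(d), $c^0=-a\log\rho-a\log(1+\zeta)$ and $\Theta=a\zeta/(1+\zeta)$. Also $|\nabla\zeta|^2=(1-\zeta^2)\rho^{-2}$ and $\Delta\zeta=-2\zeta\rho^{-2}$. The four terms are therefore, in order,
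$$O\Big(\frac{\epsilon qa}{\rho^2}\Big),\qquad\big(-2+O(\epsilon+\zeta)\big)\frac a{\rho^2},\qquad\big(1+O(\epsilon+\zeta)\big)\frac{\zeta a^2}{\rho^2},\qquad O\Big(\zeta\omega+\frac{\zeta^3a^2}{\rho^2}\Big).$$
The error in the third term carries the factor $\zeta$ because that term vanishes exactly at $z=0$. Fix $\zeta_0$ small and then $\epsilon$ small. This determines $R$ and an upper bound for $\delta$.

* For $q=2$ and $q=5/2$, we have $\partial_t\log F=(\frac{3-q}2+o(1))\ell^{-2}$. Since $2<5/2<3$, the ratio is at least $\omega/8$ for the summand of $v_2$, and also for that of $\phi_{5/2}e^{-\Theta}$ where $\zeta\le\zeta_0$.
* For $q=Q$ and $r\le4R$, we have $\partial_t\log F\ge-Q\ell^{-2}$. The corresponding ratios are at least $Qa/(2\rho^2)\ge\omega$.
* The summands with $q=Q$ on $r\ge4R$, and all of $v_1$ on $\zeta\ge\zeta_0$, are $O(e^{-\kappa A}v_2)$. So are their images under $\ell^2\mathcal L^0$.
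* On $A^5\le r\le2A^5$, we have $v_1+\ell^2|\mathcal L^0v_1|\le CA^{-1/2}v_2$.

This proves (13).

*The true operator.* We have $|\nabla^nv|\le C(a/\rho)^nv$ for $n=1,2$, and $a/(\ell\rho)\le\sqrt a\,\omega$. By Lemma 4(a),(b), changing the drift from $\nabla c^0$ to $\nabla c$ costs $O(A^{-1/2}\omega v)$. The metric errors carry a positive power of $\ell$ and are $o(\omega v)$.

For $r\ge2A^5$ we have $v=v_2$ and $|\nabla c|\le C/(A\ell)$, so $\mathcal Lv=(\frac12+o(1))\ell^{-2}v$. The prefactor in $\overline V$ costs $O(A^{-1/4}\omega v)$ everywhere. Hence $\mathcal L\overline V>0$ on $r\ge R$.

*The boundary condition.* On $\Gamma\cap\{r\le A^5\}$,
$$\partial_\nu v=P^0v_1,\qquad u=P^0+O\big(1/(A\ell)\big),\qquad P^0\le CA/\rho,\qquad v_2\le A^{-2}r^{1/2}v_1.$$
So $\partial_\nu v-uv\ge-Cv/(A\ell)$. The same holds for $r\ge A^5$, where $u\le C/(A\ell)$. Consequently
$$\partial_\nu\overline V-u\overline V\ge(A^{-3/4}-C/A)\,v/\ell\ge\ell^{-2+o(1)}>k_1k_2u.$$

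*Comparison.* On $r=R$ we have $\overline V\ge(3/2)^QA^{-2}\ell^{-3}\ge V$. At $t=0$ and $r\ge R$ we have $V_0\le N\le\ell^{-1+o(1)}\le\overline V$. The strict inequalities above exclude a maximum of $V/\overline V$ greater than $1$. Thus $V\le\overline V$. For $r\ge4R$, $\overline V\le C_R2^{-Q}\ell^{-1}\rho^{-2}$, which proves the lemma. ∎

**Improvement of (H3).** Take $\psi=\chi$ in (2). Lemma 5 and (H1) give $\ell^2|\mu'|\le A^Ce^{-\kappa_1A}+\ell^{1-o(1)}$. Hence
$$\ell^2\big(|\mu'|/\mu+|A'|\big)\le e^{-\kappa_1A/2}.\tag{15}$$
Next choose $r_1=r_1(\mu_0,N)$ so that $\int V_0\chi_1(\rho/r_1)\le\frac54\mu_0$. By (2) and mass conservation, $\frac d{dt}\int V\chi_1(\rho/r_1)\le\ell^{-1-o(1)}$. The time integral of this bound tends to zero with $T_0$. Therefore $\mu\le\frac32\mu_0$.

## 6. The core

Fix $t_*\in[0,t_1]$ and put $\lambda_*=\lambda(t_*)$. *Core variables* are $\lambda_*X$ and $\lambda_*^2(t-t_*)$, again written $X$ and $t$. In these variables we divide $f$ by $\lambda_*^3$, and $j$, $w$, $P$ and $b=\nabla_x\tilde c$ by $\lambda_*$.

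Let $n_t$ be the image in core variables of the probability measure $\mu^{-1}V\chi\,d\mathrm{vol}$. On bounded intervals of core time, (2), (15) and Lemmas 4(a) and 5 give
$$
\begin{aligned}
\frac d{dt}\int\psi\,dn_t={}&\int(\psi_t+\Delta\psi+b\cdot\nabla_x\psi-P\psi_z)\,dn_t+\frac1\mu\int_{z=0}f\chi\psi_z\,dx\\
&+O\big(e^{-\kappa_1A/2}\|\psi\|_{C^2(\operatorname{supp}\chi)}\big),
\end{aligned}\tag{16}
$$
where $\Delta$ is the flat Laplacian.

Apply this at core time $0$ to $\psi=\exp(\kappa\langle\lambda X/\lambda_*\rangle)$, with $\kappa<\kappa_R/2$ and $5R\kappa<\kappa_1/4$. The boundary term vanishes. By the inward drift bound in Lemma 4(c), the first integrand is at most $C-\kappa'\psi$ for some $\kappa'>0$. Since $t_*$ is arbitrary, the quantity $I=\mu^{-1}\int V\chi e^{\kappa\langle\lambda\rho\rangle}$ satisfies $\lambda^{-2}I'\le C-\kappa'I$ in the original variables. For small $\kappa$ we have $I(0)\le C$. Hence, in core variables,
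$$\int e^{\kappa|X|/2}\,dn_t\le C.\tag{17}$$

**Lemma 6.** *Consider any sequence of the above configurations and base times $t_*$, with $\mu_0\to0$ and $\sigma(t_*)\to\sigma_*$. In core variables,*
$$n_t\rightharpoonup m_{\sigma_*}(x)\,dx\otimes\delta_{z=0},\qquad\int(P-w)\,dn_t\to\frac{\sigma_*}{2\pi d}(\gamma+\log\sigma_*),$$
*uniformly on bounded sets of times $t\le0$ at which $n_t$ is defined.*

*Proof.* It suffices to argue along subsequences. We may assume that the initial time, in core variables, tends to $t_{\rm in}\in[-\infty,0]$. Differentiating the definition of $w$ gives $|w'|\le C$ in core variables. So $\mu w\to\sigma_*$ locally uniformly.

Taking $\psi=z^2$ in (16) and using Lemma 4(c) and (17), we find
$$\frac d{dt}\int z^2\,dn_t\le C-\frac1\mu\int z\,dn_t.$$
Thus $\int z\,dn_t\to0$ in $L^1_{\rm loc}(dt)$, and by (17) so does $\int z^2\,dn_t$. The latter has derivative bounded above, and its initial value tends to zero. It therefore tends to zero locally uniformly.

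Test functions $\psi(x)$ show that the $x$-marginals of $n_t$ are equicontinuous in time. Hence $n_t\rightharpoonup m(t)\otimes\delta_0$ locally uniformly, for some even probability measures $m(t)$.

Take $\psi=z\varphi(x,t)$ in (16) and multiply by $\mu$. Since $\mu P\to\sigma_*$, we obtain $f^{\rm in}\rightharpoonup\sigma_*m$ for $t>t_{\rm in}$. In particular $m\le C\langle x\rangle^{-6}$.

If $t_{\rm in}$ is finite, set $m=m_{\sigma_*}$ for $t<t_{\rm in}$. By the choice of the past flux and of $V_*$, the convergence $f^{\rm in}\rightharpoonup\sigma_*m$ holds there too, and $m$ is weakly continuous at $t_{\rm in}$.

The bound $f^{\rm in}\le C\langle x\rangle^{-6}$ and the tail estimate (11) now give, locally uniformly,
$$b\to\sigma_*\int_0^\infty\nabla_xW_\tau*m(t-\tau)\,d\tau,$$
$$P-w\to\sigma_*\int_0^\infty\Big(\Pi_\tau*m(t-\tau)-\frac1{4\pi d(1+\tau)}\Big)d\tau.$$
Thus $m$ solves (4) for $t>t_{\rm in}$, and by (3) it also does so for earlier times. Lemma 3 gives $m\equiv m_{\sigma_*}$. The second limit follows from (5), (17) and $|P-w|\le C\langle X\rangle$. ∎

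**The flux law and improvement of (H2).** Taking $\psi=z$ in (16) gives, in core variables,
$$j=\mu w+\mu\int(P-w)\,dn_t+\mu\frac d{dt}\int z\,dn_t+O(A^{-4}).$$
By Lemma 6 and the definition of $g$, the first two terms sum to $g\lambda/\lambda_*+o(\mu)$. Also $\int z\,dn_t=o(1)$. Integrate by parts in time, and use (8) for times before the initial time. In the original variables we obtain, on every cell $\mathcal I\subset(-\infty,t_1]$ and for every $\varphi\in C^1(\mathcal I)$,
$$\Big|\int_{\mathcal I}\varphi\,(j-g\lambda)\,dt\Big|\le o(1)\,\frac\mu\lambda\,\big(\|\varphi\|_\infty+\lambda^{-2}\|\varphi'\|_\infty\big).\tag{18}$$
With $\varphi=1$ and (H4), this improves the bound in (H2) to $\delta+o(1)$.

**Improvement of (H1).** Let
$$S=\max_{0\le t\le t_1,\ x_0\in\mathbb R^2}\ \mu^{-3}\langle\lambda x_0\rangle^6\int_{|x-x_0|\le\mu/\lambda}V\chi.$$
Pass to core variables at a maximising time. Let $x_0$ be the rescaled maximising point, freeze $\mu=\mu(t_*)$, and let $\bar n_t$ be the $x$-marginal of $n_t$. Covering the plane by discs of radius $\mu$ gives
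$$G_\tau*\bar n_t\le C_0S\langle x\rangle^{-6}\qquad(\mu^2\le\tau\le4,\ -1\le t\le0).$$
Use $\psi=\langle x_0\rangle^6G_{\mu^2-t}(x-x_0)$ in (16) on $[-\vartheta,0]$. Its $C^2$ norm on $\operatorname{supp}\chi$ is at most $A^C$. Since $|b|\le C$ and $|\nabla G_\tau|\le C_0\tau^{-1/2}G_{2\tau}$,
$$S\le C_0\langle x_0\rangle^6(G_{\mu^2+\vartheta}*\bar n_{-\vartheta})(x_0)+C\sqrt\vartheta\,S+o(1).$$
Fix $\vartheta\le1$ with $C\sqrt\vartheta\le\frac12$. By Lemma 6 and (17), the first term is at most $C_0+o(1)$. If the solution starts after core time $-\vartheta$, integrate from the initial time instead, where $\bar n\le C_0\langle x\rangle^{-6}$. In both cases $S\le C_0$.

Inserting this and Lemma 5 into (12) gives, in the original variables,
$$V\le C_0\lambda^3\langle\lambda x\rangle^{-6}\qquad\text{for }\rho\le4R\ell.\tag{19}$$
Here $C_0$ does not depend on $K$, so we may fix $K>C_0$. Then (19) and Lemma 5 show that (H1) is strict.

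## 7. Choice of the blow-up time

It remains to control (H4). Regard $\eta=g-1$ as a function of $\theta=-\log(T-t)$. With $A=A(t)$, put
$$J(s)=\frac{e^{s/2}}{e^s-1+A^{-2}},\qquad s>0.$$
By (7) and dominated convergence,
$$\int J=\frac{4\pi d}\mu-2\gamma+o(1),\qquad\int(1-e^{-s})J=2+o(1),\qquad\int sJ\le C.$$

Apply (18) cell by cell in the definition of $w$, with $\varphi(t')=(t-t'+\lambda(t)^{-2})^{-1}$. On each cell $\lambda^{-2}|\varphi'|\le C\varphi$. So replacing $j$ by $g\lambda$ costs
$$o(1)\int_{-\infty}^t\mu\lambda\varphi\,dt'\le o(1)\,\mu(t)\lambda(t)\int J=o(\lambda(t)).$$
Substitute $T-t'=\ell^2e^s$. By (9), $|A(t')/A(t)-1|\le s/A^2$, and therefore
$$\frac{4\pi d}\mu\,\sigma=\int_0^\infty J(s)\,g(\theta-s)\,ds+o(1).$$
By the definition of $g$, the left side equals $g\int J-2g\log g+o(1)$. Choosing $\mu_0$ so small that the $o(1)$ terms are at most $\delta^2$, we obtain
$$\int_0^\infty J(s)\big(\eta(\theta)-\eta(\theta-s)\big)\,ds=2\eta(\theta)+O(\delta^2).\tag{20}$$
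The implied constants here and in the rest of this section are absolute.

To isolate the unstable mode, define
$$H(s)=\int_s^\infty e^{s-s'}J(s')\,ds',\qquad Z(\theta)=\int_0^\infty H(s)\,\eta(\theta-s)\,ds.$$
Then $H'=H-J$ and $\int H=\int J-H(0)=2+o(1)$. Since $e^{s/2}J$ decreases, $0\le H\le\frac23J$. Also $|\partial_AH|\le2H/A$, so the time dependence of $A$ contributes only $o(1)$ to $dZ/d\theta$. By (20),
$$\frac{dZ}{d\theta}=Z+O(\delta^2).\tag{21}$$

If $\eta(\theta)=\delta$, the integrand in (20) is nonnegative. Using $J\ge\frac32H$, we get $2\delta+O(\delta^2)\ge\frac32(2\delta-Z)$. The case $\eta=-\delta$ is symmetric. Thus
$$\eta=\pm\delta\quad\Longrightarrow\quad\pm Z\ge\delta/2.\tag{22}$$

Let $\mathcal T_\pm$ be the set of trial times $T$ for which, for some $t_1\in[0,T)$, hypotheses (H1)–(H4) hold strictly on $[0,t_1]$ and $\pm Z>\delta^{3/2}$ at $t_1$. The solution itself does not depend on $T$, so these sets are relatively open. By (21) they are disjoint.

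For $T=(1\pm\delta)T_0$, (8) gives $\eta(\theta-s)=\pm\frac\delta2e^{-s}+O(\delta^2)$ at $t=0$. Since $\int e^{-s}H$ is bounded below, these endpoints belong to $\mathcal T_\pm$ when $\delta$ is small. By connectedness, some $T$ lies in neither set.

For this $T$, let $t_1>0$ be the supremum of the times up to which the solution exists and the hypotheses are strict. Suppose that $t_1<T$. By (H1) and (9), the solution continues past $t_1$. By §§5–6, (H1)–(H3) are strict at $t_1$, so $|\eta|=\delta$ there. Then (22) and continuity give $T\in\mathcal T_+\cup\mathcal T_-$, a contradiction.

Hence the solution exists, and all the estimates above hold, on $[0,T)$.

## 8. Proof of Theorem 1

Constants may now depend on the solution.

**Blow-up and upper bounds.** Lemmas 4 and 5, together with (17) and (19), give
$$\frac\lambda{2\mu}\le u(p,t)\le\|u(t)\|_\infty\le\frac{2\lambda}\mu,\qquad\kappa\mu\lambda^3\le\|V(t)\|_\infty\le C\lambda^3.$$
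Here $\lambda=A/\sqrt{T-t}$, the factor $A$ is bounded below, and $1/\mu$ is comparable to $\log A$. So the solution blows up at $T$. By (15), $dA/d\theta\le e^{-\kappa_1A/2}$, whence $A\le C\log\theta$. This gives the upper bounds in conclusion 1.

**A single blow-up point.** Away from $p$, Lemma 5 gives $V\le C(T-t)^{-1/2}$. The integral $\int_0^t(t-s)^{-1/4}(T-s)^{-1/2}ds$ is bounded, and so is $\|u\|_1$. Local heat estimates therefore bound $u$ in $C^{1/2}_{\rm loc}(\Gamma\setminus\{p\})$.

Since $\alpha\int_Bc=\int_\Gamma u$, local elliptic estimates bound $\nabla c$ away from $p$. The local maximum estimate then bounds $V$ there. This proves conclusion 2. By interior Hölder estimates and Fatou's lemma, $V(t)$ converges locally uniformly in $B$ to some $V(T)\in L^1(B)$.

**The core mass tends to zero.** For all $s<T$, (9) gives
$$\frac{A(s)^3}{\ell(s)}\le\frac{A(t)^3}{\ell(t)}\Big[\Big(\frac{\ell(t)}{\ell(s)}\Big)^{1/2}+\Big(\frac{\ell(t)}{\ell(s)}\Big)^{3/2}\Big].$$
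Inserting this into (10) yields $|\nabla\tilde c(X,t')|\le CA(t)^3/\ell(t)$ for $t\le t'<T$ and $\rho\ge\ell(t)$. By Lemma 4(a),
$$|\nabla c(X,t')|\le\frac{CA(t)^3}{\ell(t)}+(T-t')^{-1/6}\qquad(t\le t'<T,\ \ell(t)\le\rho\le r_0).\tag{23}$$

Suppose that $A(t_i)$ is bounded along some $t_i\to T$, and write $\ell_i=\ell(t_i)$. At time $t_i$, the region $\rho\le5R\ell_i$ contains mass at least $\kappa$, while $V\le C\ell_i^{-3}$. So $V\ge\kappa\ell_i^{-3}$ at some point of that region with $z\ge\kappa\ell_i$.

Rescale parabolically by $\ell_i$. The drift is then uniformly bounded for $|t-t_i|\le\ell_i^2/2$. By (23), it is bounded in $L^4_tL^\infty_X$ on $\ell_i\le\rho\le r_0$ up to time $T$. The interior Harnack inequality of Aronson and Serrin [2] holds for such drifts. It gives $V(T)\ge\kappa\ell_i^{-3}$ on the ball of radius $\ell_i$ centred at $(0,3\ell_i)$.

These balls shrink to $p$, which contradicts $V(T)\in L^1$. Hence $A\to\infty$ and $\mu\to0$. This completes conclusion 1.

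**No Dirac mass.** Fix $t$ near $T$ and use the time-independent test function $\chi(\cdot,t)$ in (2) on $[t,t']$. On the support of its gradient, Lemma 5 gives $V(s)\le A(s)^{-4}\ell(s)^{-1}\ell(t)^{-2}$. By (23) and (9),
$$\int_BV(t')\chi(t)\le\mu(t)+\frac C{A(t)}+C\ell(t)^{2/3}\qquad(t\le t'<T).$$
The right side tends to zero as $t\to T$. Together with the bounded convergence away from $p$, this gives $V(t)\to V(T)$ in $L^1(B)$.

Integrating the equation for $u$ shows that $\int_0^T\!\int_\Gamma V<\infty$. By Duhamel's formula, $u(t)$ converges in $L^1(\Gamma)$. This proves conclusion 3.

**The set of data.** Condition (6) is open, which gives the stability statement. Given smooth symmetric $V^b>0$ and $u^b\ge0$, take
$$u_0=u_*+u^b,\qquad V_0=V_*+V^b+z\,\chi_1(z/\varepsilon)\,\varphi.$$
Here $\varphi$ is the smooth symmetric function on $\Gamma$, extended along normals, that restores the boundary condition. It does not depend on $\varepsilon$. For small $\varepsilon$ these data are admissible and satisfy (6), with $N$ depending only on $(V^b,u^b)$.

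We have $\|V_*\|_1\le2\mu_0$. By (10), $u_*\le C_0A_0^3\chi_0/|x|$, uniformly in $T_0$. Choosing $\mu_0$ and then $r_0$ small therefore makes $(V_*,u_*)$ arbitrarily small in $L^1\times L^q$ for $q<2$. This proves density.

Finally, arrange that $(V_*,u_*)$ has less than half the prescribed mass, take $u^b=0$, and vary the constant $V^b$. The intermediate value theorem gives data of exactly the prescribed mass. ∎

## 9. Proof of Theorem 2

Let $B\subset\mathbb R^2$ and $U(t)=2+\sup_{s\le t}\|u(s)\|_\infty$. Constants depend on the data but not on time. Let $z$ be the regularised distance to $\Gamma$, as in §3.

Elliptic theory gives $\|\nabla c\|_4\le CU$. The function $\nabla z\cdot\nabla c$ equals $-u$ on $\Gamma$ and satisfies
$$(\Delta-\alpha)(\nabla z\cdot\nabla c)=2\nabla\cdot(\nabla^2z\,\nabla c)-\nabla\Delta z\cdot\nabla c.$$
Since $4>2$, it follows that $\|\nabla z\cdot\nabla c\|_\infty\le CU$.

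Let $Y(t)=\sup_{s\le t}\|V(s)\|_\infty$. Apply Duhamel's formula over a time $h\le1$ with the Neumann heat kernel. Its gradient has $L^{4/3}$ norm $O(\tau^{-3/4})$, and its integral over $\Gamma$ is $O(\tau^{-1/2})$. With mass conservation, this gives
$$Y\le C/h+Ch^{1/4}UY+Ch^{1/2}U.$$
Taking $h$ to be a small multiple of $U^{-4}$ yields $Y\le CU^4$.

Now put $j=\int_\Gamma V$ and use $\psi=\sqrt h\,(1-e^{-z/\sqrt h})$ in (2). On $\Gamma$ we have $\psi=0$ and $\partial_\nu\psi=-1$. Therefore
$$\int_{t-h}^tj\,ds\le C\big(\sqrt h+hU(t)\big),\qquad0<h\le\min(1,t).\tag{24}$$

Since $\Gamma$ is one-dimensional, for $t_0\le t\le t_0+1$ we have
$$\|u(t)\|_\infty\le U(t_0)+C\int_{t_0}^t\frac{j(s)}{\sqrt{t-s}}\,ds.$$
The range $t-s\le U(t)^{-8}$ contributes $O(1)$, because $j\le CU^4$. Split the remaining range dyadically and apply (24). This gives
$$U(t)\le U(t_0)+C\log U(t)+C\sqrt{t-t_0}\,U(t).$$
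Hence $U(t)\le2U(t_0)+C$ whenever $t-t_0\le h_0$, with $h_0>0$ independent of $t_0$. So $U$ and $Y$ grow at most exponentially, and the solution is global. ∎
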